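\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}

\title{\bf Gluing $\sigma_k$-Yamabe metrics without non degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge2$. We prove that any two $k$-admissible metrics with the same positive constant $\sigma_k$-curvature can be glued on a connected sum if $2k<n$, and that no two can if $2k\ge n$. Non degeneracy is not assumed, and on closed manifolds it is obtained as a conclusion. The construction also works along submanifolds and on non compact manifolds, and it can be localized. More generally, on a closed manifold a gluing can be done with constant $\sigma_k$-curvature if and only if it can be done with $\sigma_k$-curvature at least that constant.
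\end{abstract}

\centerline{\bf AMS subject classification: 53C21, 53C18, 35J60}

\section{Introduction and statement of the results}

The $\sigma_k$-Yamabe problem concerns the Schouten tensor
$$A_g:=\tfrac1{n-2}\big(Ric_g-\tfrac{1}{2(n-1)}R_g\,g\big)$$
of a Riemannian manifold of dimension $n\ge3$, which we regard as an endomorphism. Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues and let $\Gamma_k:=\{\sigma_1>0,\dots,\sigma_k>0\}$. A metric is \emph{$k$-admissible}, or just \emph{admissible}, if $A_g\in\Gamma_k$ everywhere. We set
$$G(g):=\sigma_k(A_g),\qquad \kappa:=2^{-k}\tbinom nk ,$$
and call $g$ a \emph{solution} if it is smooth and admissible and $G(g)=\kappa$. The problem asks for a solution conformal to a given admissible metric on a closed manifold. It is solved for $k=2$ \cite{cgy,stw}, for locally conformally flat metrics \cite{gw,ll} and for $2k>n$ \cite{gv}. Recently Chen, Gao and Wu \cite{cgw} solved it in dimensions up to an explicit $N(k)\ge2k+7$; their paper also gives a fuller history. Here we look instead for solutions that resemble given ones away from a small neck. Throughout the paper $2\le k\le n$.

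\medskip
We first describe the topological operation. Let $M$ be a manifold, possibly disconnected. Let $K_1,K_2\subset M$ be disjoint closed submanifolds of codimension $q$, with a given isomorphism of their normal bundles, and put $K=K_1\cup K_2$. The \emph{fibre sum} $N$ is obtained by replacing each $K_i$ with its normal sphere bundle and identifying the two sphere bundles. Thus $M\setminus K$ is an open dense subset of $N$. If $M=M_1\sqcup M_2$ and $K_i=\{p_i\}\subset M_i$, then $N=M_1\sharp M_2$.

Positive scalar curvature survives this operation when $q\ge3$ \cite{gl,sy}. Admissibility survives connected sums when $2k<n$ \cite{glw}, and $2$-admissibility survives surgeries of codimension at least $5$ \cite{bl}. By a theorem of Hoelzel \cite{ho}, admissibility survives fibre sums whenever
\begin{equation}\tag{C}\label{C}
q\ge3\quad\text{and the product }\ \Sp^{q-1}\times\R^{n-q+1}\ \text{ is $k$-admissible.}
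\end{equation}
For $q=n$ this means $2k<n$, and for $k=2$ it means $q\geq5$. It always holds if $q\ge12k-11$ (Lemma \ref{cyl}).

Gluing with \emph{constant} scalar curvature was carried out at points in \cite{joyce,mpu}, along submanifolds in \cite{maz}, and in localized form in \cite{cem}. For $k\ge2$ the basic result is due to Catino and Mazzieri \cite{cm}. They proved that if $2k<n$ and $(M_1,g_1)$, $(M_2,g_2)$ are closed \emph{non degenerate} solutions, then $M_1\sharp M_2$ carries non degenerate solutions converging smoothly to $g_i$ on compact subsets of $M_i\setminus\{p_i\}$. Related constructions of complete and singular solutions are in \cite{ms,sa,eg}. All of them correct an approximate solution by a conformal factor, and so rely on inverting the conformal linearization.

\medskip
We leave the conformal class, and proceed in two steps. First we glue so that $G\ge\kappa$, which is a soft problem. Then we remove the excess $G-\kappa$ exactly, by fast oscillations of the metric. For scalar curvature, the possibility of lowering the curvature goes back to Lohkamp \cite{lo}. It was recovered by convex integration in \cite{art}, and exact versions have appeared in \cite{wan,ex1,ex2}. Those methods leave the Ricci tensor uncontrolled, whereas $|A|<\sigma_1(A)$ on $\Gamma_k$ for $k\ge2$. We therefore let the Schouten tensor oscillate along a level set of $\sigma_k$, in the spirit of Gromov's convex integration \cite{gr}, and exploit the strict convexity of that level set. Quadratic effects of localized perturbations were used to bypass linear obstructions to gluing for the Einstein equations in \cite{cr,mot}.

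\medskip
To fix the notation, recall that the Schouten tensor of $e^{-2u}g$, as a bilinear form, is $A_g+\nabla^2u+du\otimes du-\frac12|du|^2g$. Let $T(A)$ be the gradient of $\sigma_k$ at $A$, let $X\cdot Y=\tr (XY)$, and let $DG$ be the linearization of $G$. The conformal linearization is
$$L_gu:=DG_g(-2ug)=T(A_g)\cdot\nabla^2u+2k\,G(g)\,u ,$$
and it is elliptic when $g$ is admissible.

\begin{df}
A solution $g$ on a closed manifold is \emph{non degenerate} if $\ker L_g=0$, as in \cite{cm}. A \emph{static potential} on an open set $V$ is a function $\varphi$ with $\int\varphi\,DG_g(z)\,dv_g=0$ for all symmetric tensors $z\in C_c^\infty(V)$. In particular $L_g^*\varphi=0$.
\end{df}

Static potentials for $k=2$ are studied in \cite{as}. Our main result is the following.

\begin{thm}\label{main}
Let $(M,g)$ be any solution, not necessarily compact or connected, and let $N$ be a fibre sum along $K$. Assume \eqref{C}. Then there are solutions $g_m$ on $N$ with $g_m\to g$ in $C^\infty_{loc}(M\setminus K)$. They can be chosen to have any one of the following properties.
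\begin{itemize}
\item[(i)] If $M$ is closed, the $g_m$ are non degenerate.
\item[(ii)] If $g$ is complete, the $g_m$ are complete.
\item[(iii)] If $V\supset K$ is open and no component of $V$ carries a positive static potential, then $g_m=g$ outside $V$.
\end{itemize}
\end{thm}

For $q=n$, part (i) is the conclusion of the theorem of Catino and Mazzieri, without their non degeneracy hypothesis. In this case \eqref{C} is necessary for every $(M,g)$, by Proposition \ref{obs}. When $\dim K>0$, the submanifolds $K_1$ and $K_2$ need not be isometric.

Condition \eqref{C} enters only in building a neck with $G\ge\kappa$. The next theorem shows that the equation never adds an obstruction to this inequality, whatever the shape of the gluing region.

\begin{thm}\label{crit}
Let $N$ be a closed manifold, $\Omega\subset N$ any open set and $g$ a solution on $\Omega$. The following are equivalent.
\begin{itemize}
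\item[(a)] $g$ is a limit in $C^\infty_{loc}(\Omega)$ of admissible metrics on $N$ with $G\ge\kappa$.
\item[(b)] $g$ is a limit in $C^\infty_{loc}(\Omega)$ of non degenerate solutions on $N$.
\end{itemize}
\end{thm}

The case $\Omega=N$ says that non degenerate solutions are dense among all solutions. Both theorems rest on an exact and localized deformation result.

\begin{thm}\label{def}
Let $h$ be an admissible metric on any manifold. Let $\psi>0$ be a smooth function with $G(h)\ge\psi$, and with equality outside a compact set $C$. For every open set $V\supset C$ there are admissible metrics $g$, arbitrarily $C^1$-close to $h$, with $G(g)=\psi$ everywhere and $g=h$ outside $V$.
\end{thm}

In particular, by scaling, a closed manifold that has an admissible metric has one with any prescribed positive $\sigma_k$-curvature.

Our metrics are not conformal to $g$ away from the neck, so we claim nothing about a prescribed conformal class. Nor do we determine the optimal codimension when $\dim K>0$ and $2k<n$. For closed manifolds, Theorem \ref{crit} reduces that question to the inequality $G\geq\kappa$.

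\medskip
\textbf{Example.} The round sphere is degenerate, since $L$ is a multiple of $\Delta+n$. The first Dirichlet eigenvalue of a hemisphere is $n$, so an open set containing a closed hemisphere has no positive static potential. By (iii), two round spheres can be joined at points if $2k<n$. For $k=2$ they can be joined along any submanifolds of codimension at least $5$ with isomorphic normal bundles. On each sphere we may leave untouched any closed cap of radius less than $\pi/2$ that misses $K$.

\medskip
Section \ref{s:osc} introduces the oscillating model metrics. Section \ref{s:as} constructs metrics with $G\ge\kappa$. Section \ref{s:lin} contains the linear estimates, and the three theorems are proved in Section \ref{s:nl}. Section \ref{s:obs} treats the range $2k\ge n$.

\section{Oscillating metrics on a ball}\label{s:osc}

Write $\sigma=\sigma_k$. By G\aa rding \cite{ga}, $\Gamma_k$ is a convex cone and a component of $\{\sigma>0\}$. On it $\sigma^{1/k}$ is concave and $T$ is positive definite. Moreover, for $A\in\Gamma_k$ and $X$ symmetric, $\sigma(A+tX)=\sigma(A)\prod_{i=1}^k(1+t\mu_i)$ with real $\mu_i$. If $T(A)\cdot X=0$, then $\sum\mu_i=0$ and $D^2\sigma_A(X,X)=-\sigma(A)\sum\mu_i^2$. Since $\Gamma_k\subset\{|A|<\sigma_1(A)\}$ contains no line, we get
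\begin{equation}\label{conc}
A\in\Gamma_k,\quad X\ne0,\quad T(A)\cdot X=0\quad\Longrightarrow\quad D^2\sigma_A(X,X)<0 .
\end{equation}
We shall also use that $\sigma$ is affine in every rank one direction $\nu\otimes\nu$.

Let $h$ be admissible on a closed coordinate ball $B$, and let $\nu\neq0$ be a constant covector. A symmetric tensor $H$ is \emph{transverse} if $\tr_hH=0$ and $H(\nu,\cdot)=0$. A nowhere vanishing example is $e^2\otimes e^3+e^3\otimes e^2$, where $(e^i)$ is an orthonormal coframe with $e^1$ parallel to $\nu$. Fix a nowhere vanishing transverse $H$, and put $\widetilde H=2(n-2)|\nu|^{-2}H$.

Functions of $\theta$ will be $2\pi$-periodic, with mean $\langle\cdot\rangle$. For smooth $\tau(x)$ and $v(x,\theta)$, consider the metric
$$e^{-2\e^2v}\big(h+\e^2\tau\cos\theta\,\widetilde H\big),\qquad\theta=\nu\cdot x/\e .$$
Its $2$-jet is a smooth function of $(x,\theta,\e)$ up to $\e=0$. The principal part of the linearized Ricci tensor is $\frac12(-\Delta z-\nabla^2\tr z)+\operatorname{sym}\nabla\operatorname{div}z$, and only the first term contributes at leading order for transverse oscillations. Hence the Schouten tensor of this metric is
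\begin{equation}\label{two}
A_h+\tau\cos\theta\,H+\partial_\theta^2v\;\nu\otimes\nu+O(\e).
\end{equation}

We use this formula at two scales. For small amplitudes, put $T=T(A_h)$ and
$$w=-\frac{T\cdot H}{T(\nu,\nu)},\qquad X=H+w\,\nu\otimes\nu ,$$
so that $T\cdot X=0$. By \eqref{conc} we can multiply $H$ by a positive function so that $D^2\sigma(X,X)=-4$. The \emph{wave} of amplitude $b(x)$ and frequency $\lambda\geq1$ is
$$z=\lambda^{-2}\,b\cos(\lambda\nu\cdot x)\,(\widetilde H+2wh).$$
The linearization of \eqref{two} gives
\begin{align}
DA(z)&=b\cos(\lambda\nu\cdot x)\,X+O(\lambda^{-1}\|b\|_{C^2}),\label{w1}\\
DG(z)&=\lambda^{-1}\sin(\lambda\nu\cdot x)\,P_1b+\lambda^{-2}\cos(\lambda\nu\cdot x)\,P_2b,\label{w2}
\end{align}
where $P_1,P_2$ are linear differential operators independent of $\lambda$. For large amplitudes we use the following lemma.

\begin{lem}\label{cell}
Let $a\in C^\infty(B)$ satisfy $0\le a<G(h)^{1/2}$. There are smooth functions $\tau(x)$ and $v(x,\theta)$, vanishing where $a=0$, such that
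$$\mathcal A:=A_h+\tau\cos\theta\,H+\partial^2_\theta v\;\nu\otimes\nu\in\Gamma_k\qquad\text{and}\qquad\sigma(\mathcal A)=G(h)-a^2 .$$
\end{lem}

\begin{proof}
Fix $x$, and write $A=A_h(x)$ and $G=\sigma(A)$. Let $I\ni0$ be the open interval of those $y$ for which the line $A+yH+\R\,\nu\otimes\nu$ meets $\Gamma_k$. On this line $\sigma$ is affine, with slope $p(y)=T(A+yH)(\nu,\nu)>0$. So for $y\in I$ and $\alpha^2<G$, the number
$$W(y,\alpha)=\frac{G-\alpha^2-\sigma(A+yH)}{p(y)}$$
satisfies $A+yH+W\nu\otimes\nu\in\Gamma_k\cap\{\sigma=G-\alpha^2\}$. Differentiating twice in $y$ and using \eqref{conc}, we find $\partial_y^2W>0$.

At a finite endpoint $y_*$ of $I$ the function $W$ is unbounded. Otherwise a limit matrix would lie in $\overline\Gamma_k\cap\{\sigma>0\}=\Gamma_k$, and $y_*$ would belong to $I$. Since $W$ is convex and rational in $y$, it follows that $W\ge c/|y-y_*|$ near $y_*$.

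Now let $F(\tau,\alpha)=\langle W(\tau\cos\theta,\alpha)\rangle$, on the largest symmetric interval contained in $I$. It is even in $\tau$, with $\partial_\tau^2F>0$ and $F(0,\alpha)=-\alpha^2/p(0)$. It tends to $+\infty$ at the ends of the interval. If the interval is unbounded this follows from convexity, and otherwise from Fatou's lemma and $\int d\theta/(1-\cos\theta)=\infty$. Thus for $\alpha>0$ it has a unique positive zero $\tau(x,\alpha)$. This zero is simple, hence smooth in $(x,\alpha)$.

It is also smooth up to $\alpha=0$, where it vanishes. Indeed $F=\tau^2F_1(\tau)-\alpha^2F_2(\tau)$ with $F_1,F_2$ smooth and positive, and the implicit function theorem applies to $\tau\sqrt{F_1/F_2}=\alpha$. Take $\tau=\tau(x,a(x))$, and let $v$ be the solution of $\partial_\theta^2v=W(\tau\cos\theta,a)$ with mean zero.
\end{proof}

\section{Approximate solutions}\label{s:as}

\subsection{Creating an excess of curvature}

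The excess that we shall remove must vanish in a controlled way.

\begin{df}
A smooth function $a\ge0$ with compact support is \emph{tame} if, in a finite atlas and for some $p\ge1$,
$$a\le C_0,\qquad |\partial^\beta a|\le C_{|\beta|}\,a\,(1+|\log a|)^{p|\beta|}\quad\text{on }\{a>0\},\text{ for all }\beta .$$
A family is \emph{uniformly tame} if the supports lie in a fixed compact set and $p$, $C_l$ are common to the family.
\end{df}

Uniform tameness is preserved by products. It is also preserved under multiplication by constants in $(0,1]$, or by positive functions ranging in a $C^\infty$-compact set. The bump function $\exp(-1/(1-|x|^2))$ on the unit ball is tame. Dividing such bumps $b_i$ by $(\sum b_j^2)^{1/2}$, we obtain, subordinate to any open cover, a locally finite family of tame functions $\beta_i$ with $\sum\beta_i^2=1$. We call this a \emph{tame partition}.

The next lemma uses a familiar exponential barrier; compare \cite{bmn}.

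\begin{lem}\label{bar}
Let $h$ be admissible. Let $D$ be a compact connected domain with smooth, possibly empty, boundary, and let $W\subset\inte D$ be open and nonempty. There are a smooth function $u$ and a tame function $\varrho$, positive on $\inte D$ and zero elsewhere, with the following property. For every tensor $z\in C_c^\infty(\inte D)$ and small $t$,
$$G\big(e^{-2tu}(h+tz)\big)=G(h)+t\varrho^2w_t ,$$
where $w_t\in C^\infty(D)$ depends smoothly on $t$, $\varrho^2w_0=L_hu+DG(z)$, and $w_0>0$ on $D\setminus(W\cup\supp z)$.
\end{lem}

\begin{proof}
Take a Morse function $\rho$ on $D$ that is positive inside, vanishes on $\partial D$ and has no critical point there. By an isotopy, move its critical points into $W$. Put $u=e^{-\Lambda/\rho}$ and $\varrho^2=\rho^{-4}u$. Every derivative of $u$ of order at most two is $\varrho^2$ times a smooth function on $D$, which gives the expansion. Finally, with $T=T(A_h)$,
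$$\varrho^{-2}L_hu=(\Lambda^2-2\Lambda\rho)\,T(d\rho,d\rho)+\Lambda\rho^2\,T\cdot\nabla^2\rho+2kG(h)\rho^4,$$
and this is positive on $D\setminus W$ when $\Lambda$ is large.
\end{proof}

\begin{lem}\label{exc}
Let $g$ and $V$ be as in Theorem \ref{main}(iii). There are metrics $h_t\to g$ in $C^\infty$ as $t\to0^+$, equal to $g$ outside a fixed compact subset of $V$, with $G(h_t)=\kappa+a_t^2$. The functions $a_t$ are uniformly tame and positive on $K$.
\end{lem}

\begin{proof}
We may assume that $V$ is connected. Exhaust it by compact connected smooth domains $D'$ with $K\subset\inte D'$. One of them has no positive static potential in its interior. Otherwise the Harnack inequality for $L^*$ would give one on $V$ in the limit. Fix such a $D'$ and a connected domain $D\subset V$ with $D'\subset\inte D$. Take $u$ from Lemma \ref{bar} with $W\subset\inte D'$, so that $Lu>0$ on $\partial D'$.

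We claim that $Lu+DG(z)>0$ on $D'$ for some $z\in C_c^\infty(\inte D')$. If not, the Hahn--Banach theorem gives a probability measure $\mu$ on $D'$ with $\mu(Lu)\le0$ and $\mu(DG(z))=0$ for all such $z$. In $\inte D'$ this measure solves $L^*\mu=0$, so it is a smooth nonnegative static potential. By the strong maximum principle and the choice of $D'$, it vanishes there. Hence $\mu$ is carried by $\partial D'$, which contradicts $\mu(Lu)\le0$.

For this $z$ we have $w_0>0$ on $D$. Take $h_t=e^{-2tu}(g+tz)$ and $a_t=\varrho\sqrt{tw_t}$.
\end{proof}

\subsection{The neck}

The following lemma is a case of Hoelzel's theorem \cite[Theorems B and 2.1]{ho}, which refines the construction of Gromov and Lawson \cite{gl}. We recall the argument.

\begin{lem}\label{neck}
Assume \eqref{C}, and let $h$ be admissible on $M$ with $G(h)>\kappa$ on $K$. For every sufficiently small tube around $K$ there is an admissible metric on $N$ that equals $h$ outside the tube and has $G>\kappa$ elsewhere.
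\end{lem}

\begin{proof}
Let $r$ be the distance from $K$, and let $A_{cyl}\in\Gamma_k$ be the Schouten tensor of $\Sp^{q-1}\times\R^{n-q+1}$. A plane curve $(r,y)$ with $r'=-\cos\alpha$, $y'=\sin\alpha$ and $0\le\alpha\le\pi/2$ defines a hypersurface of $M\times\R$. Up to a bounded error, $\nabla^2r$ is $r^{-1}$ times an orthogonal projection of rank $q-1$. So, in suitable orthonormal frames, the Gauss equation gives for the Schouten tensor of the hypersurface
$$A=A_h+r^{-2}\sin^2\!\alpha\,\big(A_{cyl}+O(r)\big)+O(r^{-1}|\alpha'|\sin\alpha).$$
Hence there is $\delta>0$ such that $A-A_h\in\Gamma_k\cup\{0\}$ whenever $r$ is small and $|\alpha'|\le\delta r^{-1}\sin\alpha$. By concavity, $A\in\Gamma_k$ and $\sigma(A)\ge\sigma(A_h)>\kappa$ at such points.

Start with $\alpha=0$ at the boundary of the tube. Since the required conditions are open, we can first bend to a small constant angle $\alpha_0>0$. Along solutions of $\alpha'=\delta r^{-1}\sin\alpha$ the quantity $r^\delta\sin\alpha$ is constant, so $\alpha$ reaches $\pi/2$ at a positive radius. Inserting a cut-off in this equation gives an arc that turns from $\alpha_0$ to $\pi/2$ and is straight near its ends. The inequality for $\alpha'$ is scale invariant. Using a scaled copy of the arc, we can therefore end with a product cylinder over $\{r=r_1\}$, for any sufficiently small $r_1$.

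After an isotopy, the isomorphism of normal bundles is a fibrewise isometry. The two cross sections are then metrics $\gamma_1,\gamma_2$ on the same sphere bundle. Join them by $dy^2+(1-\chi(y))\gamma_1+\chi(y)\gamma_2$, with a fixed cut-off $\chi$. After multiplication by $r_1^{-2}$, this metric converges smoothly around any point to $\Sp^{q-1}\times\R^{n-q+1}$ as $r_1\to0$. So it is admissible, with $G>\kappa$, for small $r_1$.
\end{proof}

\begin{lem}\label{cyl}
For $q=n$, condition \eqref{C} is equivalent to $2k<n$. For $k=2$ it is equivalent to $q\ge5$. It holds whenever $q\ge12k-11$.
\end{lem}

\begin{proof}
Let $d=q-1\geq2$ and $c=d/(2n-2)$. Up to a positive factor, $A_{cyl}$ has the eigenvalues $1-c$ and $-c$, with multiplicities $d$ and $n-d$. Then $\sigma_1=d/2-c\ge d/4$ and $2\sigma_2=d\,\big(\frac{nd}{4(n-1)}-1\big)$. If $q=n$, then $\sigma_j=2^{-j}\binom nj\frac{n-2j}n$. This proves the first two claims.

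For the third, differentiate the generating function $(1+(1-c)t)^d(1-ct)^{n-d}$. The ratios $r_j=j\sigma_j/\sigma_{j-1}$ satisfy, as long as they are positive,
$$r_{j+1}=\sigma_1-(1-2c)j-c(1-c)(n-j+1)\frac j{r_j}\ \ge\ \frac d2-j-\frac{dj}{2r_j}.$$
If $d\ge12(k-1)$, induction gives $r_j\ge d/4$ for all $j\le k$.
\end{proof}

\section{Linear analysis}\label{s:lin}

\subsection{A parametrix on the support of a tame function}\label{s:par}

Let $B$ be a closed coordinate ball, and let $h_m$ converge in $C^\infty(B)$ to an admissible metric. Let $a_m$ be uniformly tame on $\inte B$, with $\sup a_m\to0$. We take $m$ large and drop it from the notation. Constants are independent of $m$, and $o(1)$ tends to zero uniformly as $m\to\infty$.

On $O=\{a>0\}$ put $s=-\log a$ and $\ell=s^{-p-1}$. Then $|\nabla s|\le Cs^p$, so $\ell$, extended by zero, has Lipschitz constant $o(1)$. Consequently $B(x,100\ell(x))\subset O$, and on this ball $a$ and $\ell$ vary by a factor $1+o(1)$. Choose a maximal disjoint family of balls $B(x_i,\ell(x_i)/3)$. The balls $B_i=B(x_i,\ell(x_i))$ cover $O$, and each $4B_i$ meets a bounded number of the balls $4B_j$.

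Choose $\chi_i\in C_c^\infty(2B_i)$ with $\sum\chi_i^2=1$ on $O$, and $\zeta_i\in C_c^\infty(4B_i)$ equal to $1$ on $3B_i$. We require their derivatives of order $l$ to be $O(\ell(x_i)^{-l})$. Put $t_i=a(x_i)$ and $s_i=s(x_i)$. On $4B_i$ we write $P\lesssim Q$ for $P\le Cs_i^C\,Q$, where $C$ may depend on the number of derivatives involved.

\begin{lem}\label{par}
There are linear operators $\mathcal R,\mathcal S$ on $C^{1/2}_{loc}(O)$ with $L_h\mathcal Rf=f-\mathcal Sf$ and the following properties. First, $\mathcal Rf$ is a sum of functions $f_i\in C^{2,1/2}_c(4B_i)$ with $\|f_i\|_{C^{2,1/2}}\lesssim\|f\|_{C^{1/2}(2B_i)}$. Second, $\mathcal S$ has a smooth kernel $\mathsf K(x,y)$, supported in $|x-y|\le7\ell(x)$, such that
\begin{equation}\label{ker}
|\partial_x^\beta\partial_y^\gamma\mathsf K|\le D_{|\beta|}D_{|\gamma|}\,\ell(x)^{-n-|\beta|-|\gamma|}
\end{equation}
for a fixed sequence $D_l\ge1$.
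\end{lem}

\begin{proof}
Solve $L_hu_i=\chi_i^2f$ in $4B_i$, with $u_i=0$ on the boundary. This is possible because the balls are small. Put $f_i=\zeta_iu_i$ and $\mathcal Sf=-\sum[L_h,\zeta_i]u_i$. The first property is the rescaled Schauder estimate \cite{gt}.

The commutator is supported in $4B_i\setminus3B_i$, away from $\supp\chi_i$. Interior estimates for the rescaled Green function, in both variables, then give \eqref{ker} with constants $C_{|\beta|+|\gamma|}$. Take $D_l=\max(1,C_0,\dots,C_{2l})$.
\end{proof}

\subsection{Oscillating coefficients on a narrow ball}

By Maclaurin's inequality there is $c_0=c_0(n,k)$ such that $2k\sigma\le c_0\,\sigma^{1/k}\tr T$ on $\Gamma_k$. We call a closed coordinate ball $B$ \emph{narrow} for $h$ if there is a smooth function $\omega>0$ on $B$ with
$$\nabla^2\omega+c_0\,G(h)^{1/k}\,\omega\,h<0 .$$
Every point is the centre of a narrow ball: take $\omega=2r^2-|x|^2$ on a ball of small radius $r$. Narrowness persists under $C^1$-small changes of $h$ that do not increase $G$.

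\begin{lem}\label{nar}
Let $B$ be narrow for $h$. Let $\mathcal A(x,\theta)\in\Gamma_k$ be smooth, with $\sigma(\mathcal A)=\psi(x)\le G(h)$, and put $\mathcal T=T(\mathcal A)$.
\begin{itemize}
\item[(i)] For every smooth $F(x,\theta)$ there are smooth $u(x)$ and $v(x,\theta)$, with $\langle v\rangle=0$, such that
$$\mathcal T\cdot\nabla^2u+2k\psi u+\mathcal T(\nu,\nu)\,\partial_\theta^2v=F .$$
\item[(ii)] Suppose that $g_\e\to h$ in $C^1$, $\|g_\e\|_{C^3}=O(\e^{-1})$, and $A_{g_\e}-\mathcal A(x,\nu\cdot x/\e)\to0$ uniformly. For small $\e$ the Dirichlet problem for $L_{g_\e}$ on $B$ with zero boundary data is uniquely solvable, and $\|u\|_{C^{2,1/2}}\le C\e^{-3}\|L_{g_\e}u\|_{C^{1/2}}$.
\end{itemize}
\end{lem}

\begin{proof}
Narrowness gives $\mathcal T\cdot\nabla^2\omega+2k\psi\omega\le-c<0$ for all $(x,\theta)$.

For (i), divide the equation by $\mathcal T(\nu,\nu)$ and average in $\theta$. This gives an elliptic equation for $u$ alone, whose operator has the positive strict supersolution $\omega$. Solve it with zero boundary data, and obtain $v$ by integrating twice in $\theta$.

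For (ii), we have $L_{g_\e}\omega\le-c/2$ for small $\e$. The maximum principle gives unique solvability and $\sup|u|\le C\sup|L_{g_\e}u|$. The operator is uniformly elliptic, and its coefficients are bounded with Lipschitz constant $O(\e^{-1})$. Schauder estimates on balls of radius $\e$ complete the proof.
\end{proof}

\section{Nonlinear analysis}\label{s:nl}

\subsection{Removing a small excess}

\begin{pro}\label{small}
Let $a_m$ be uniformly tame, with $\sup a_m\to0$. Suppose that, near a compact set containing their supports, $h_m$ converges smoothly to an admissible metric. For large $m$ there are smooth metrics $g_m$, equal to $h_m$ on $\{a_m=0\}$ and admissible elsewhere, with
$$G(g_m)=G(h_m)-a_m^2\qquad\text{and}\qquad g_m-h_m\to0\ \text{ in }C^\infty .$$
\end{pro}

\begin{proof}
Using a tame partition, and treating the functions $a_m\beta_i$ one after the other, we reduce to the setting of Section \ref{s:par}. We keep its notation. The smooth error left by the parametrix will be absorbed into the amplitude of the waves. Let
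$$\mathcal K=\Big\{e\in C^\infty(O):\ |\partial^\beta e|\le\tfrac{D_{|\beta|}}{2D_0}\,\ell^{-|\beta|}a^2\ \text{ for all }\beta\Big\},$$
a compact convex subset of $C^\infty(O)$. For $e\in\mathcal K$ put $b=\sqrt{a^2-e}$. All derivatives of $b$ are $\lesssim t_i$ on $4B_i$. Every estimate below is uniform in $e\in\mathcal K$.

Call $\eta$ a \emph{test function at $x$} if it is supported in $|y-x|\le7\ell(x)$ and $|\partial^\gamma\eta|\le D_{|\gamma|}\ell(x)^{-n-|\gamma|}$ for all $\gamma$. Integrals in this proof are with respect to Lebesgue measure.

\medskip
\emph{Step 1: the waves.} Choose unit covectors $\nu_i$ from a fixed finite set, so that $\nu_i$ and $\nu_j$ are not parallel if $i\ne j$ and $4B_i\cap4B_j\neq\emptyset$. Let $z_i$ be the wave with covector $\nu_i$, amplitude $\chi_ib$ and frequency $\lambda_i$. Integrating \eqref{w2} by parts, we obtain for every $J$ and every test function $\eta$
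$$\Big|\int\eta\,DG(z_i)\Big|\le C_Js_i^{C_J}\,t_i\,\lambda_i^{-J},$$
with $C_J$ independent of $\lambda_i$. Choose integers $J(s)\to\infty$ so slowly that $J(s)\le\sqrt s$ and $C_{J(s)}s^{C_{J(s)}}\le \exp s$ for large $s$. Put $\lambda_i=\exp(3s_i/J(s_i))$. Then
\begin{equation}\label{freq}
\exp\sqrt{s_i}\le\lambda_i\le t_i^{-o(1)},\qquad\Big|\int\eta\,DG(z_i)\Big|\le t_i^3 .
\end{equation}
The sum $z=\sum z_i$ satisfies, on $4B_i$,
\begin{equation}\label{zb}
\|z\|_{C^2}\lesssim t_i,\qquad\|z\|_{C^l}\le C_l\,t_i^{9/10}\ \text{ for all }l,\qquad\|DG(z)\|_{C^{1/2}}\lesssim t_i\exp(-\tfrac12\sqrt{s_i}).
\end{equation}

\emph{Step 2: the conformal correction.} Put $\mathcal Q(z,u)=G(e^{-2u}(h+z))-G(h)-L_hu$. This is $DG(z)$ plus terms that are at least quadratic in the $2$-jet of $(z,u)$. Consider the equation
\begin{equation}\label{fp}
f=-b^2-\mathcal Q(z,\mathcal Rf)
\end{equation}
in the unit ball of the norm $\sup_it_i^{-3/4}\|f\|_{C^{1/2}(4B_i)}$. By Lemma \ref{par} and \eqref{zb}, the right hand side has norm $o(1)$ and Lipschitz constant $o(1)$. So there is a unique solution $f=f(e)$.

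It depends continuously on $e$. Indeed $z$ and $b^2$ are $O(t_i^{9/10})$ in $C^3(4B_i)$, and only finitely many $t_i$ exceed any given positive number. So convergence in $\mathcal K$ implies convergence of these data in the norms with weight $t_i^{-3/4}$.

For $u=\mathcal Rf$, equation \eqref{fp} reads
\begin{equation}\label{res}
G(e^{-2u}(h+z))=G(h)-a^2+e-\mathcal Sf(e).
\end{equation}

\emph{Step 3: $\mathcal Sf(e)\in\mathcal K$.} The quadratic terms in \eqref{fp} are $\lesssim t_i^{3/2}$ in $C^{1/2}(4B_i)$. Hence \eqref{zb} gives $\|f\|_{C^{1/2}(4B_i)}\lesssim t_i\exp(-\frac12\sqrt{s_i})$, and the same bound holds for $\|u\|_{C^2(4B_i)}$. The factor $\exp(-\frac12\sqrt{s_i})$ beats every power of $s_i$. Write $\theta_i=\lambda_i\nu_i\cdot x$. Taylor's formula and \eqref{w1} yield, pointwise,
$$f=-DG(z)-b^2-\tfrac12b^2\sum_{i,j}\chi_i\chi_j\cos\theta_i\cos\theta_j\,D^2\sigma(X_i,X_j)+o(1)\,a^2 .$$
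Since $D^2\sigma(X_i,X_i)=-4$, the terms with $i=j$ contribute $b^2+b^2\sum\chi_i^2\cos2\theta_i$, and the two terms $b^2$ cancel.

What remains of the double sum near a point consists of boundedly many terms with phases $2\theta_i$ or $\theta_i\pm\theta_j$. By the choice of the $\nu_i$, their frequencies are at least $c\lambda_i$. Their amplitudes and the gradients of these are $\lesssim t_i^2$. One integration by parts and \eqref{freq} now give
$$\Big|\int\eta f\Big|=o(1)\,a(x)^2$$
for every test function $\eta$ at $x$. By \eqref{ker} we may take $\eta=D_{|\beta|}^{-1}\ell(x)^{|\beta|}\partial_x^\beta\mathsf K(x,\cdot)$. The term $o(1)$ does not depend on $\beta$, so $\mathcal Sf(e)\in\mathcal K$ for large $m$.

\medskip
\emph{Step 4: conclusion.} By the Schauder--Tychonoff theorem there is $e\in\mathcal K$ with $e=\mathcal Sf(e)$. Then \eqref{res} is the desired equation on $O$. By \eqref{zb} and the bounded overlap of the balls, $z$ extends by zero to a smooth tensor, which tends to zero in $C^\infty$. In the same way $u$ extends by zero and tends to zero in $C^{2,1/2}$. Their $2$-jets vanish outside $O$, so the equation holds on all of $B$. It is an elliptic equation for $u$ whose data are bounded in $C^\infty$. Thus $u$ is smooth and tends to zero in $C^\infty$.
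\end{proof}

\subsection{Removing an arbitrary excess}

We first solve the problem on a ball, without control on the support. The formal part of the proof is the two-scale expansion of periodic homogenization \cite{blp}.

\begin{lem}\label{ball}
Let $B$ be narrow for $h$, and let $a\in C_c^\infty(\inte B)$ satisfy $0\le a<G(h)^{1/2}$. For small $\e$ there are smooth metrics $\gamma_\e$ and smooth functions $u_\e$ such that $e^{-2u_\e}\gamma_\e$ is admissible and
$$G(e^{-2u_\e}\gamma_\e)=G(h)-a^2\quad\text{in }\inte B .$$
Moreover $\gamma_\e=h$ outside $\supp a$. As $\e\to0$, we have $\gamma_\e\to h$ and $u_\e\to0$ in $C^1(B)$, and $u_\e\to0$ in $C^\infty_{loc}(\inte B\setminus\supp a)$.
\end{lem}

\begin{proof}
Take $\tau,v,\mathcal A$ from Lemma \ref{cell}, and put $\psi=G(h)-a^2$ and $\mathcal T=T(\mathcal A)$. With $\theta=\nu\cdot x/\e$, let
$$\gamma_\e=h+\e^2\tau\cos\theta\,\widetilde H,\qquad g_\e=\exp\Big(-2\e^2v-2\sum_{j=1}^8\e^j\big(\bar u_j(x)+\e^2v_j(x,\theta)\big)\Big)\gamma_\e .$$
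Then $G(g_\e)-\psi$ is a smooth function of $(x,\theta,\e)$, and it vanishes at $\e=0$ by \eqref{two}. The $j$-th summand does not affect its Taylor coefficients in $\e$ of order less than $j$. It changes the coefficient of $\e^j$ by
$$\mathcal T\cdot\nabla^2\bar u_j+2k\psi\bar u_j+\mathcal T(\nu,\nu)\,\partial_\theta^2v_j .$$
By Lemma \ref{nar}(i) we can successively cancel the coefficients of $\e,\dots,\e^8$. This gives $\|G(g_\e)-\psi\|_{C^1}=O(\e^8)$. Outside $\supp a$ nothing depends on $\theta$, so by induction $v_j=0$ there.

We now solve $G(e^{-2u}g_\e)=\psi$ with $u=0$ on $\partial B$. The linear part has an inverse of norm $O(\e^{-3})$, by Lemma \ref{nar}(ii). On the ball of radius $r\le1$ in $C^{2,1/2}$, the quadratic remainder has Lipschitz constant $O(\e^{-1}r)$ as a map into $C^{1/2}$. The contraction principle gives a solution with $\|u\|_{C^{2,1/2}}=O(\e^5)$. The resulting metric is admissible, and it is smooth by elliptic regularity.

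Write it as $e^{-2u_\e}\gamma_\e$. Outside $\supp a$ the function $u_\e$ tends to zero locally in $C^{2,1/2}$ and solves $G(e^{-2u_\e}h)=G(h)$. Hence it tends to zero smoothly there.
\end{proof}

\begin{pro}\label{large}
Let $h$ be admissible, and let $a$ be tame with $a^2<G(h)$. There are admissible metrics $g$, arbitrarily $C^1$-close to $h$, with $G(g)=G(h)-a^2$ and $g=h$ on $\{a=0\}$.
\end{pro}

\begin{proof}
Take a tame partition subordinate to the interiors of narrow balls. Each step will be $C^1$-small and will not increase $G$, so the balls stay narrow. Thus we may assume that $a$ is supported in the interior of one narrow ball.

We split $a^2$ into three parts. Let $\Theta_2(y)=\exp(-1/(1-(y-2)^2))$ on $(1,3)$, and $\Theta_2=0$ elsewhere. Let $\Theta_3=\zeta(y)\sqrt{y^2-1}$, where the cut-off $\zeta$ is $0$ for $y\le4$ and $1$ for $y\ge5$. The function $\Theta_1=(y^2-\Theta_2^2-\Theta_3^2)^{1/2}$ equals $y$ on $[0,1]$, equals $1$ on $[5,\infty)$, and is positive in between. For small $t>0$ put $a_j=t\,\Theta_j(a/t)$, so that
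$$a^2=a_1^2+a_2^2+a_3^2 .$$
On $\{t\le a\le5t\}$ the derivatives of $a/t$ of order $l$ are $O(|\log t|^{pl})$. Hence $a_1$ and $a_2$ are uniformly tame, with $p+2$ in place of $p$, and they tend to zero with $t$.

First, Proposition \ref{small} gives metrics $h_t\to h$ in $C^\infty$ with $G(h_t)=G(h)-a_1^2$.

Next, for fixed $t$, apply Lemma \ref{ball} to $h_t$ and $a_3$, noting that $\supp a_3\subset\{a\ge4t\}$. Let $\chi$ be a cut-off equal to $0$ on $\{a\le3t/2\}$ and to $1$ on $\{a\ge5t/2\}$. For small $\e$ the metric $\hat h=e^{-2\chi u_\e}\gamma_\e$ is admissible, and
$$G(\hat h)=G(h)-a^2+(a_2^2+E_\e).$$
The error $E_\e$ is supported in $\{3t/2\le a\le5t/2\}$, where $a_2>0$, and it tends to zero smoothly as $\e\to0$.

Finally, let $\chi'\in C^\infty_c(\{t<a<4t\})$ be equal to $\chi$ on $\{a\le7t/2\}$, and put $\tilde h=e^{-2\chi'u_\e}h_t$. Choose $\e=\e(t)$ so small that, as $t\to0$, we have $\hat h\to h$ in $C^1$, $\tilde h\to h$ in $C^\infty$ and $E_\e/a_2^2\to0$ in $C^\infty$. Then $(a_2^2+E_\e)^{1/2}$ is uniformly tame. Proposition \ref{small} removes its square from $G(\tilde h)$, by a perturbation supported in $\{t\le a\le3t\}$. Near this set $\tilde h=\hat h$. Adding the same perturbation to $\hat h$ gives $g$. All three changes take place in $\{a>0\}$.
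\end{proof}

\begin{proof}[Proof of Theorem \ref{def}]
Choose a compact smooth domain $D\subset V$ with $C\subset\inte D$. We treat its components separately, and ignore those on which $G(h)\equiv\psi$. Apply Lemma \ref{bar} with $z=0$ and $\overline W\subset\{G(h)>\psi\}$. For small $t>0$, the metric $h'=e^{-2tu}h$ satisfies
$$G(h')-\psi=\varrho^2\big(\varrho^{-2}(G(h)-\psi)+tw_t\big),$$
and the last factor is smooth and positive on $D$. So $G(h')-\psi$ is the square of a tame function, and Proposition \ref{large} applies.
\end{proof}

\subsection{Density of non degenerate solutions}

\begin{pro}\label{dense}
On a closed manifold, every solution is a $C^\infty$ limit of non degenerate solutions.
\end{pro}

\begin{proof}
We may assume that the manifold is connected. For a solution $g$, let $\mathcal P\subset\ker L^*$ be the space of its static potentials. The range of $DG$ contains that of $L$, which has finite codimension. So there is a finite dimensional space $\mathcal F$ of smooth tensors such that $DG$ maps $\mathcal X=C^{2,1/2}g+\mathcal F$ onto $\mathcal P^\perp\subset C^{1/2}$. Fix a bounded right inverse $\mathcal J:\mathcal P^\perp\to\mathcal X$. It sends smooth functions to smooth tensors.

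The solutions constructed below have the form $g+z+y$, with $z$ small in a finite dimensional space of smooth tensors and $y$ small in $\mathcal X$. By elliptic regularity for the scalar part of $y$, they are smooth and $C^\infty$-close to $g$.

Let $z$ be a wave with fixed, compactly supported amplitude $b$ and phase $\theta=\lambda\nu\cdot x$. Put $\hat z=z-\mathcal J\,DG(z)\in\ker DG$. By \eqref{w2}, $\hat z-z\to0$ in $C^{2,1/2}$ as $\lambda\to\infty$. Thus $\hat z$ is bounded in $C^2$ and tends to zero in $C^1$, and
\begin{equation}\label{lim}
DA(\hat z)=b\cos\theta\,X+o(1),\qquad D^2G(\hat z,\hat z)\rightharpoonup\tfrac12b^2D^2\sigma(X,X)=-2b^2 .
\end{equation}

\emph{Step 1: solutions at which $DG$ is onto are dense.} Suppose that $\mathcal P\ne0$. Since $L1=2k\kappa$, every nonzero $\varphi\in\mathcal P$ has mean zero and so changes sign. By compactness of the unit sphere of $\mathcal P$, there are amplitudes $b_1,\dots,b_I$ with disjoint supports such that the functionals $v_i(\varphi)=\int b_i^2\varphi$ span $\mathcal P^*$ with positive coefficients. Hence the map $r\mapsto\sum r_i^2v_i$ has a zero with all $r_i>0$, and its differential there is onto.

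Let $\hat z(r)=\sum r_i\hat z_i$, where $\hat z_i$ has amplitude $b_i$. The mixed terms $D^2G(\hat z_i,\hat z_j)$ tend to zero. By \eqref{lim}, for large $\lambda$ the quadratic map $r\mapsto D^2G(\hat z(r),\hat z(r))$, with values projected to $\mathcal P^*$, also has a zero at which its differential is onto. Fix such a $\lambda$. The map
$$(t,r,y)\longmapsto t^{-2}\big(G(g+t\hat z(r)+t^2y)-\kappa\big),\qquad y\in\mathcal X,$$
extends smoothly to $t=0$, where it equals $DG(y)+\frac12D^2G(\hat z(r),\hat z(r))$. So at $t=0$ it has a zero at which the differential in $(r,y)$ is onto. The implicit function theorem gives such zeros for small $t\neq0$. They are solutions near $g$ at which $DG$ is onto.

\medskip
\emph{Step 2: a pointwise identity.} Surjectivity of $DG$ is an open condition, and $\dim\ker L$ is upper semicontinuous. If the proposition were false, there would thus be a nonempty open set $\mathcal U$ of solutions on which $DG$ is onto and $\dim\ker L$ is a positive constant. Fix $g\in\mathcal U$ and nonzero $u\in\ker L$, $\varphi\in\ker L^*$, and put $U=\nabla^2u$. Let $L'$ and $L''$ be the first two derivatives of $g\mapsto T(A_g)\cdot\nabla^2_g$ with respect to the metric.

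For smooth $z\in\ker DG$, the implicit function theorem gives a curve $g_t\in\mathcal U$ through $g$ with $\dot g=z$ and $\ddot g=-\mathcal JD^2G(z,z)$. Since the kernels have constant dimension, there is a smooth curve $u_t\in\ker L_{g_t}$ with $u_0=u$ and $\dot u\perp\ker L$. Differentiating $L_{g_t}u_t=0$ gives $L\dot u=-L'[z]u$, and hence $\int\varphi L'[z]u=0$. It follows that there is a distribution $\vartheta$ such that
\begin{equation}\label{mult}
\int\varphi\,L'[y]u=\int\vartheta\,DG(y)\qquad\text{for all smooth }y .
\end{equation}
Taking $y$ conformal shows that $L^*\vartheta$ is smooth, so $\vartheta$ is smooth. For $y=g$ we have $DG(g)=-k\kappa$ and $L'[g]u=2k^2\kappa u$. Therefore
\begin{equation}\label{sc}
\int\vartheta=-2k\int\varphi u .
\end{equation}
Differentiating $L_{g_t}u_t=0$ twice, and using \eqref{mult} with $y=\ddot g$, we get
\begin{equation}\label{sec}
\int\varphi\,\big(2L'[z]\dot u+L''[z,z]u\big)=\int\vartheta\,D^2G(z,z).
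\end{equation}

Now take $z=\hat z$ and let $\lambda\to\infty$. By \eqref{lim},
$$L'[\hat z]u=b\cos\theta\,D^2\sigma(X,U)+o(1),\qquad L''[\hat z,\hat z]u=b^2\cos^2\!\theta\,D^3\sigma(X,X,U)+o(1).$$
The $L^2$ elliptic estimate then gives
\begin{equation}\label{dotu}
\dot u=\lambda^{-2}\,b\cos\theta\,\frac{D^2\sigma(X,U)}{T(\nu,\nu)}+o(1)\qquad\text{in }W^{2,2}.
\end{equation}
In particular $L'[\hat z]\dot u=b\cos\theta\,D^2\sigma(X,\nabla^2\dot u)+o(1)$ in $L^2$. We pass to the limit in \eqref{sec}. Since $b$ is arbitrary, we obtain at every point, for every $\nu$ and every transverse $H$,
\begin{equation}\label{id}
\varphi\Big(D^3\sigma(X,X,U)-2\,\frac{D^2\sigma(X,\nu\otimes\nu)\,D^2\sigma(X,U)}{T(\nu,\nu)}\Big)=\vartheta\,D^2\sigma(X,X).
\end{equation}

\emph{Step 3: the case $k=2$.} Here $D^3\sigma=0$ and $D^2\sigma(X,\nu\otimes\nu)=|\nu|^2\tr X-X(\nu,\nu)=0$, so $\vartheta=0$. The tensor $T=\sigma_1(A)g-A$ is divergence free, so $L$ is self-adjoint and we may take $\varphi=u$. This contradicts \eqref{sc}.

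\medskip
\emph{Step 4: the case $k\ge3$.} Consider a point where $\varphi\ne0$, and an orthonormal eigenbasis $(e_i)$ of $A$ with eigenvalues $\mu_i$. Subscripts on $\sigma$ will now denote derivatives with respect to these eigenvalues. For distinct $i,j,l$ take $\nu=e_l$ and $H$ a multiple of $e_i\otimes e_j+e_j\otimes e_i$. Then $X=H$ and $D^2\sigma(X,\nu\otimes\nu)=0$. By invariance under changes of sign of the basis vectors, only the diagonal part of $U$ contributes to $D^3\sigma(X,X,U)$. So \eqref{id} becomes
$$\varphi\sum_r\sigma_{,ijr}\,U_{rr}=\vartheta\,\sigma_{,ij}\,.$$
Put $c=\vartheta/((k-2)\varphi)$ and $Y_r=U_{rr}-c\mu_r$. By Euler's identity, $\sum_r\sigma_{,ijr}Y_r=0$ for $i\neq j$, and this also holds trivially for $i=j$. Contracting with $\mu_i\mu_j$ and with $Y_i\mu_j$ shows that the diagonal matrix $Y$ satisfies $T\cdot Y=0$ and $D^2\sigma(Y,Y)=0$. By \eqref{conc}, $Y=0$. The equation $Lu=0$ then gives $c=-2u$, that is,
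\begin{equation}\label{diag}
U_{rr}=-2u\mu_r\qquad\text{for all }r .
\end{equation}
By Aronszajn's unique continuation theorem the set $\{u\varphi\neq0\}$ is dense. Hence $\Delta u+2\sigma_1(A)u=0$ everywhere.

This last equation holds for every metric in $\mathcal U$ and every element of its kernel. We differentiate it along $(g_t,u_t)$ with $z=\hat z$. By \eqref{lim} and \eqref{dotu} we obtain
$$2u\tr X=|\nu|^2\,\frac{D^2\sigma(X,U)}{T(\nu,\nu)} .$$
At a point where $u\varphi\ne0$, take $\nu=e_l$ and $H$ a multiple of $e_i\otimes e_i-e_j\otimes e_j$. Then $X$ is diagonal, and \eqref{diag} gives $D^2\sigma(X,U)=-2(k-1)u\;T\cdot X=0$. So $\tr X=0$, which means that $T\cdot H=0$, that is,
$$0=\sigma_{,i}-\sigma_{,j}=(\mu_j-\mu_i)\,\sigma_{,ij}\,.$$
Applying \eqref{conc} to $e_i\otimes e_j+e_j\otimes e_i$ shows that $\sigma_{,ij}>0$. Thus all eigenvalues coincide, and $A=\frac12\mathrm{Id}$ for every metric in $\mathcal U$. But then $DA(\hat z)=0$, which contradicts \eqref{lim}.
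\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{crit}}

\begin{proof}[Proof of Theorem \ref{main}]
For (iii), take $h_t$ from Lemma \ref{exc}. Otherwise take $h_t=(1-t)g$. In both cases $G(h_t)=\kappa+a_t^2$ with $a_t>0$ on $K$. Moreover, for any tame $\beta$, the functions $a_t\beta$ are uniformly tame and tend to zero.

Fix a compact set $Z\subset M\setminus K$, and a tame partition $(\beta_i)$ of $M$ none of whose supports meets both $Z$ and $K$. We remove the pieces $(a_t\beta_i)^2$ of the excess in three groups.

For the finitely many supports that meet $Z$, we use Proposition \ref{small}. The resulting metrics still converge smoothly to $g$ on compact sets as $t\to0$.

For the supports that meet neither $Z$ nor $K$, we fix $t$ and use Proposition \ref{large}, one support after the other. The process is locally finite and does not alter the metric on $Z$. We choose the errors so small that the metric stays between $g/2$ and $2g$.

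Now $G\ge\kappa$, the inequality is strict on $K$, and equality holds outside a compact subset of $M\setminus Z$. In case (iii) this compact set lies in $V$. Insert a neck in a small tube around $K$ by Lemma \ref{neck}. Then apply Theorem \ref{def} with $\psi=\kappa$, in an open set that misses $Z$ and, in case (iii), also misses $M\setminus V$.

We obtain solutions on $N$ that converge smoothly to $g$ in the interior of $Z$ as $t\to0$. Outside a compact set they are at least $g/2$, so they are complete if $g$ is. In case (iii) they equal $g$ outside $V$. Letting $Z$ exhaust $M\setminus K$ and taking a diagonal sequence proves the convergence statement, together with (ii) and (iii). Part (i) follows from Proposition \ref{dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Clearly (b) implies (a). Conversely, let $h_m\to g$ be as in (a). Choose $\delta_m\to0^+$ so slowly that $(G(h_m)-\kappa)/\delta_m\to0$ in $C^\infty_{loc}(\Omega)$. The metrics $(1-\delta_m)h_m$ have $G=\kappa+a_m^2$ with $a_m>0$ on $N$, and $a_m^2/\delta_m\to k\kappa$ in $C^\infty_{loc}(\Omega)$.

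Given a compact set $Z\subset\Omega$, take a tame partition of $\Omega$. Use Proposition \ref{small} to remove $(a_m\beta_i)^2$ for the finitely many $i$ whose supports meet a compact neighborhood of $Z$. Now $G\geq\kappa$ on $N$, with equality near $Z$. Theorem \ref{def}, with $V=N\setminus Z$, gives solutions on $N$ that converge smoothly to $g$ in the interior of $Z$. We conclude by Proposition \ref{dense} and a diagonal argument.
\end{proof}

\section{Obstructions to gluing for $2k\ge n$}\label{s:obs}

Catino and Mazzieri \cite{cm} showed, with real projective spaces of dimensions $3$ and $4$, that their theorem can fail when $2k\ge n$. The classical second variation argument of Frankel \cite{fr} shows that gluing then fails for all data.

\begin{pro}\label{obs}
Let $2k\ge n$, let $g$ be any metric on $M$, and let $N$ be a fibre sum in codimension $q\ge2$. No sequence of $k$-admissible metrics on $N$ converges to $g$ in $C^1_{loc}(M\setminus K)$.
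\end{pro}

\begin{proof}
For $2k\ge n$, admissible metrics have nonnegative Ricci curvature \cite{gvw}. Let $\Sigma_i$ be the boundary of a small fixed tube around $K_i$. Together, $\Sigma_1$ and $\Sigma_2$ bound a compact region $D\subset N$ containing the neck. Their mean curvatures $H_i$, with respect to the normal pointing out of $D$, are positive for $g$. They are therefore positive for all late terms of a converging sequence.

For such a metric, take a shortest geodesic $\gamma$ in $D$ from $\Sigma_1$ to $\Sigma_2$. Summing the second variation of length over a parallel orthonormal normal frame gives
$$0\le-\int_\gamma Ric(\gamma',\gamma')-H_1-H_2<0,$$
a contradiction.
\end{proof}

Together with Theorem \ref{main}, this settles the connected sum problem for $k\geq2$: any two solutions can be glued at any two points if $2k<n$, and none can if $2k\ge n$.

\end{document}
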